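# Planar Vietoris–Rips complexes are wedges of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected Vietoris–Rips complex of a finite subset of the Euclidean plane is homotopy equivalent to a wedge of spheres. This solves a problem of Adamaszek, Frick and Vakili. More precisely, the complex splits as a wedge of clique complexes of powers of cycles, and the same holds in every complete simply connected surface of nonpositive curvature. The number of spheres can be exponential in the number of points. Nevertheless, for rational points in the Euclidean plane, we compute the homotopy type in polynomial time.

## 1. Introduction

The *clique complex* $\mathrm{Cl}(G)$ of a graph $G$ has the cliques of $G$ as its simplices. For a metric space $X$ and $r>0$, the *Vietoris–Rips complex* $\mathrm{VR}(X;r)$ is the clique complex of the graph joining points at distance at most $r$. For finite $X\subset\mathbb R^2$ these are the clique complexes of unit disk graphs. They can have homology in arbitrarily high degrees.

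Adamaszek, Frick and Vakili [5, Problem 7.3] asked whether every connected complex of this kind is homotopy equivalent to a wedge of spheres. Their problem grew out of a question of Chambers, de Silva, Erickson and Ghrist [11, §6] about the sources of higher homology in planar Rips complexes.

### Previous results

Let $C_N^k$ be the graph on $\mathbb Z/N$ joining vertices at cyclic distance at most $k$. It is complete if $N\le 2k+1$. For $1\le k<N/2$, Adamaszek [1, §6] proved that

$$
\mathrm{Cl}(C_N^k)\simeq
\begin{cases}
\bigvee^{N-2k-1}S^{2l} & \text{if } \frac kN=\frac{l}{2l+1},\\[2pt]
S^{2l+1} & \text{if } \frac{l}{2l+1}<\frac kN<\frac{l+1}{2l+3},
\end{cases}
\tag{1}
$$

where $l\ge0$ is an integer. This led to the solution of the problem for points on a circle [2, 3].

For general planar sets, the fundamental group is free [11], which settles the problem for two-dimensional complexes. The problem is also settled for normal pseudomanifolds [5] and weak pseudomanifolds [14]. The general case is recorded as open in [7, 14]. In particular, Adams, Bush and Virk [7] point out that $S^3\times S^3$ had not been ruled out.

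Goff [12] proved that the Betti numbers $\beta_1$ and $\beta_2$ are $O(n)$ for $n$ planar points. Induction on links then gives $\beta_j=O(n^{j-1})$ for $j\ge2$.

### New results

A *Hadamard surface* is a complete, simply connected Riemannian surface of nonpositive curvature, such as the Euclidean or hyperbolic plane. An empty wedge is a point.

**Theorem A.** *Let $X$ be a finite subset of a Hadamard surface and let $r>0$. Every component of $\mathrm{VR}(X;r)$ is homotopy equivalent to a finite wedge of complexes $\mathrm{Cl}(C_N^k)$, and hence to a wedge of spheres.*

In particular, the homology is free abelian and all cup products of positive-degree classes vanish. By passing to direct limits, $\mathrm{VR}(X;r)$ has torsion-free homology for every subset $X\subseteq\mathbb R^2$.

Theorem A completes the classification of the homotopy types of finite planar Rips complexes, because every finite connected wedge of spheres occurs. Indeed, a regular $2m$-gon of diameter slightly more than $r$ gives $S^{m-1}$, and such polygons can be placed in a row with consecutive ones joined by a single edge. The theorem fails in $\mathbb R^3$, where the torus occurs [5, Theorem II].

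We deduce Theorem A from a combinatorial theorem. Call a finite graph with a cyclic order on its vertices a *crossing graph* if, for all distinct $v_1,v_2,v_3,v_4$ in cyclic order,

$$
v_1v_3,\ v_2v_4\in E\quad\Longrightarrow\quad v_1v_2\in E\ \text{ or }\ v_3v_4\in E. \tag{2}
$$

Rotating the labels shows that one of $v_2v_3$ and $v_4v_1$ is then an edge too.

**Theorem B.** *The clique complex of a connected crossing graph is homotopy equivalent to a finite wedge of complexes $\mathrm{Cl}(C_N^k)$.*

The summands are given explicitly in (4) and Lemma 2. Theorem B applies to the components of the Rips graphs of every finite *Kalmanson metric*. This is a metric on a cyclically ordered set such that

$$
d(v_1,v_2)+d(v_3,v_4)\le d(v_1,v_3)+d(v_2,v_4) \tag{3}
$$

whenever $v_1,v_2,v_3,v_4$ are in cyclic order. These metrics are also called circular decomposable. Gómez [13] determined their Rips homotopy types in the monotone case, and their homology in certain other cases.

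The path metric of a connected outerplanar graph $H$ satisfies (3). Thus $\mathrm{Cl}(H^r)$ is homotopy equivalent to a wedge of spheres for every distance power $H^r$, $r\ge1$.

**Theorem C.**

1. *Given a finite set $X\subset\mathbb Q^2$ and a rational $r>0$, one can compute in polynomial time the number of spheres of each dimension in each component of $\mathrm{VR}(X;r)$.*
2. *For fixed $j\ge1$, the maximum of $\beta_j(\mathrm{VR}(X;r))$ over $n$-point planar sets is $O(n^{\lceil j/2\rceil+2})$ and $\Omega(n^{\lceil j/2\rceil})$.*

Part 1 treats all dimensions at once. For general clique complexes this problem is NP-hard [6], while efficient algorithms were known for the special class of cyclic graphs [8]. Part 2 determines the growth exponent to within $2$ and improves on $O(n^{j-1})$ for $j\ge8$. We do not determine the exact exponent.

### Method and conventions

We slit the convex hull of $X$ along short segments until every point lies on the boundary of a disc, measuring distances inside the slit disc. Each cut preserves the homotopy type of the Rips complex, and the final metric satisfies (3). We then split the resulting complex as a wedge along each chord.

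Both steps use Barmak's star clusters [9], which were also the tool in [1]. Condition (2) is modelled on the lemma about crossing edges in [11, Proposition 2.1].

For a vertex $v$ of a clique complex, the closed star $\mathrm{st}(v)$ consists of the cliques all of whose vertices are equal or adjacent to $v$. We use three standard facts.

- If $xy$ is an edge, the *star cluster* $\mathrm{st}(x)\cup\mathrm{st}(y)$ is contractible. Indeed, both stars and their intersection are cones.
- Collapsing a contractible subcomplex to a point preserves the homotopy type.
- If $v$ is *dominated*, meaning that its closed neighbourhood lies in that of another vertex, then deleting $v$ preserves the homotopy type.

## 2. Splitting a crossing graph

Let $xy$ be an edge of a crossing graph $G$, and let $I$ and $J$ be the two open arcs of vertices between $x$ and $y$. Obtain $G_I$ from $G$ by making $I\cup\{x,y\}$ a clique, and define $G_J$ in the same way.

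**Lemma 1.** *The graphs $G_I$ and $G_J$ are crossing graphs, and*

$$\mathrm{Cl}(G)\simeq \mathrm{Cl}(G_I)\vee\mathrm{Cl}(G_J),$$

*where the wedge is taken at $x$.*

*Proof.* Consider crossing edges $v_1v_3$ and $v_2v_4$ of $G_I$. If both belong to $G$, the conclusion of (2) holds. Otherwise one of them, say $v_1v_3$, has both ends in the arc $I\cup\{x,y\}$. That arc then contains $v_2$ or $v_4$, and this vertex is adjacent to both $v_1$ and $v_3$. So $G_I$ is a crossing graph, and likewise $G_J$.

For $H\in\{G,G_I,G_J\}$, let $R(H)$ be the family of cliques of $H$ outside its star cluster $\mathrm{st}(x)\cup\mathrm{st}(y)$. Such a clique contains neither $x$ nor $y$. It contains a vertex $w$ not adjacent to $x$ and a vertex $w'$ not adjacent to $y$, possibly with $w=w'$.

The quotient of $\mathrm{Cl}(H)$ by the star cluster is homotopy equivalent to $\mathrm{Cl}(H)$. It depends only on $R(H)$: it consists of a base point and the simplices of $R(H)$, with all faces outside $R(H)$ collapsed to the base point.

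If $w\in I$ and $u\in J$ are adjacent in $G$, then $wu$ crosses $xy$. Writing $\sim$ for adjacency in $G$, condition (2) gives

$$
w\not\sim x\ \Rightarrow\ u\sim y,\qquad w\not\sim y\ \Rightarrow\ u\sim x. \tag{$*$}
$$

The same holds with $I$ and $J$ exchanged.

Let $R_I$ consist of those $\sigma\in R(G)$ for which every vertex of $\sigma\cap J$ is adjacent to both $x$ and $y$. Define $R_J$ symmetrically. These families are disjoint.

They also cover $R(G)$. Take $\sigma\in R(G)$ with $w,w'$ as above, and suppose $w\in I$. By $(*)$, every vertex of $\sigma\cap J$ is adjacent to $y$. Hence $w'\in I$, and by $(*)$ again every vertex of $\sigma\cap J$ is adjacent to $x$. So $\sigma\in R_I$.

A face of a member of $R_I$ lies either in $R_I$ or in the star cluster, and similarly for $R_J$. The quotient of $\mathrm{Cl}(G)$ is therefore the wedge of the two spaces determined by $R_I$ and $R_J$. By symmetry, it remains to prove that $R(G_J)=R_I$.

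Passing from $G$ to $G_J$ changes no edge at a vertex of $I$, so $R_I\subseteq R(G_J)$. Conversely, let $\sigma\in R(G_J)$. Its vertices $w,w'$ must lie in $I$. By $(*)$, every vertex of $\sigma\cap J$ is adjacent in $G$ to both $x$ and $y$. Given two such vertices, label them $u_1,u_2$ so that $x,w,u_1,u_2$ occur in this order around the circle, in one direction or the other. The pairs $xu_1$ and $wu_2$ are edges of $G$, while $xw$ is not. By (2), $u_1u_2$ is an edge of $G$. Thus $\sigma$ is a clique of $G$ and belongs to $R_I$. ∎

An *orientation* $\omega$ of $G$ chooses, for each edge, one of the two closed arcs between its ends. Let $G_\omega$ be the graph obtained by making every chosen arc a clique. Apply Lemma 1 to the edges of $G$ one after another, each time in every summand obtained so far. For a connected crossing graph this gives

$$
\mathrm{Cl}(G)\simeq\bigvee_{\omega}\mathrm{Cl}(G_\omega), \tag{4}
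$$

where $\omega$ ranges over all $2^{|E(G)|}$ orientations.

We identify the summands using the known reduction of a cyclic graph to its periodic points [2, 3, 4]. We include the short proof, since its notation is needed in Section 4.

Label the vertices by $\mathbb Z/n$ in cyclic order. Lift the chosen arcs, in all possible ways, to integer intervals $[u,v]$ with $0<v-u<n$. Define $F=F_\omega:\mathbb Z\to\mathbb Z$ by

$$
F(x)=\max\bigl(\{x\}\cup\{v:[u,v]\text{ is a lifted chosen arc and }u\le x\}\bigr).
$$

The map $F$ is nondecreasing and satisfies $F(x+n)=F(x)+n$ and $x\le F(x)<x+n$. The edges of $G_\omega$ are the pairs $x<y\le F(x)$, taken modulo $n$.

Let $P\subseteq\mathbb Z$ be the set of integers that are periodic under $F$ modulo $n$. List them increasingly as $p_s$, $s\in\mathbb Z$, so that $p_{s+N}=p_s+n$ for some $N\ge1$. Since $F$ restricts to an increasing bijection of $P$, there is a $k$ with $0\le k<N$ such that

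$$F(p_s)=p_{s+k}\quad\text{for all }s.$$

**Lemma 2.** $\mathrm{Cl}(G_\omega)\simeq\mathrm{Cl}(C_N^k)$.

*Proof.* Start with $Y=\mathbb Z$. We shrink $Y$ while keeping $Y+n=Y$, $F(Y)\subseteq Y$ and $P\subseteq Y$.

Suppose $x\in Y\setminus F(Y)$, and let $x^+$ be the next element of $Y$. Since $F(x)\ne x$, we have $F(x)\ge x^+$, so $x$ and $x^+$ are adjacent. Let $y\in Y$.

- If $x<y\le F(x)$, then $x^+\le y\le F(x^+)$.
- If $y<x\le F(y)$, then $F(y)\neq x$, so $y<x^+\le F(y)$.

Thus $x^+$ dominates $x$ in the subgraph induced on $Y$ modulo $n$. Deleting $x+n\mathbb Z$ preserves the homotopy type and the three conditions on $Y$.

The process ends when $F(Y)=Y$, that is, when $Y=P$. The subgraph induced on $P$ modulo $n$ is $C_N^k$. ∎

Formula (4) and Lemma 2 prove **Theorem B**. Each $G_\omega$ is connected, so by (1) each summand is contractible or a wedge of spheres of positive dimension.

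## 3. Cutting the plane open

We use standard facts about CAT(0) spaces [10, II.1.4 and II.11.1]. Geodesics are unique, local geodesics are geodesics, and balls are convex. Gluing two CAT(0) spaces along isometric complete convex subsets gives a CAT(0) space. In this section $[u,v]$ denotes the geodesic from $u$ to $v$.

Fix a Hadamard surface $M$. A *half-plane* is a closed side of a complete geodesic in $M$. A *marked disc* $(S,X)$ is a CAT(0) space $(S,d)$ homeomorphic to a closed disc, together with a finite set $X\subset S$ meeting $\partial S$, such that:

- each interior point of $S$ has a neighbourhood isometric to an open subset of $M$;
- each point of $\partial S\setminus X$ has a neighbourhood isometric to a relatively open subset of a half-plane.

The Rips complex of $X$ is formed using the metric of $S$.

**Lemma 3.** *Let $(S,X)$ be a marked disc such that $\mathrm{VR}(X;r)$ is connected and $X\not\subseteq\partial S$. There is a marked disc $(S',X')$ with $|X'|=|X|+1$, with one fewer interior marked point, and with $\mathrm{VR}(X';r)\simeq\mathrm{VR}(X;r)$.*

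*Proof.* **The cut.** Choose $x\in X\cap\partial S$ and $y\in X\setminus\partial S$ minimizing $\delta=d(x,y)$. Connectedness gives $\delta\le r$. Every marked point lies on the boundary or in the interior, so minimality gives

$$
\max\{d(v,x),d(v,y)\}\ge\delta\quad\text{for all }v\in X. \tag{5}
$$

In particular, no marked point lies strictly between $x$ and $y$ on $[x,y]$.

The geodesic $[x,y]$ meets $\partial S$ only at $x$. Otherwise its last boundary point would be unmarked and would lie strictly between $x$ and $y$. Near that point $S$ is a half-plane. A geodesic in a half-plane that passes through a boundary point runs along the boundary, so that point could not be the last.

Extend $[x,y]$ beyond $y$ through the interior of $S$. The extension is a geodesic and $S$ is compact, so it reaches a boundary point $e$. Put

$$\Gamma=[x,e],\qquad \gamma=[y,e].$$

The arc $\Gamma$ divides $S$ into two closed discs $S_1,S_2$ with $S_1\cap S_2=\Gamma$. Both are convex, by uniqueness of geodesics.

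Let $S'$ be obtained by gluing $S_1$ to $S_2$ along $\gamma$ only. It is a CAT(0) disc. Its metric $d'$ agrees with $d$ on each $S_i$, and

$$
d'(u,v)=\min_{p\in\gamma}\bigl(d(u,p)+d(p,v)\bigr)\qquad(u\in S_1,\ v\in S_2). \tag{6}
$$

The natural map $\pi:S'\to S$ does not increase distances. Since $y$ belongs to both pieces, $d'(z,y)=d(\pi z,y)$ for all $z\in S'$.

Set $X'=\pi^{-1}(X)$. This is $X$ with $x$ replaced by two copies $x_1\in S_1$ and $x_2\in S_2$. Away from $\pi^{-1}([x,y])$, the map $\pi$ is a local isometry. Points over $[x,y]\setminus\{x,y\}$ have half-plane neighbourhoods, and $y$ is now on the boundary. Hence $(S',X')$ is a marked disc with one fewer interior marked point.

We need one consequence of convexity, which also holds with $S_1$ and $S_2$ exchanged:

$$
z\in S_1,\quad d(\pi z,x)\le r<d(\pi z,y)\quad\Longrightarrow\quad d'(z,v)>r\ \text{ for all }v\in S_2. \tag{7}
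$$

Indeed, otherwise (6) gives a point $p\in\gamma$ within distance $r$ of $\pi z$. The closed $r$-ball about $\pi z$ then contains $[x,p]$, and therefore contains $y$.

Put $K=\mathrm{VR}(X;r)$ and $K'=\mathrm{VR}(X';r)$. The map $\pi$ induces a simplicial map $K'\to K$. Define

$$
L=\mathrm{st}(x)\cup\mathrm{st}(y)\subseteq K,\qquad
L'=\mathrm{st}(x_1)\cup\mathrm{st}(y)\cup\mathrm{st}(x_2)\subseteq K'.
$$

**Step 1: $L$ and $L'$ are contractible.** Since $\delta\le r$, the complex $L$ and the two complexes $\mathrm{st}(x_i)\cup\mathrm{st}(y)$ are star clusters of edges. By (7), a point of $X'$ within distance $r$ of both $x_1$ and $x_2$ is within distance $r$ of $y$. Thus $\mathrm{st}(x_1)\cap\mathrm{st}(x_2)\subseteq\mathrm{st}(y)$. So $L'$ is the union of two contractible complexes whose intersection is the cone $\mathrm{st}(y)$.

**Step 2: a simplex $\sigma\in K'$ lies in $L'$ if and only if $\pi\sigma\in L$.** The forward implication holds because $\pi$ is simplicial. Conversely, suppose $\pi\sigma\in L$. If $\pi\sigma\in\mathrm{st}(y)$, then $\sigma\in\mathrm{st}(y)$, since distances to $y$ are unchanged. Otherwise $\pi\sigma\in\mathrm{st}(x)$, and some $z\in\sigma$ has $d(\pi z,y)>r$. Say $z\in S_1$. By (7), $\sigma\subseteq S_1$. The two metrics agree on $S_1$, so $\sigma\in\mathrm{st}(x_1)$.

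**Step 3: every simplex $\sigma\in K\setminus L$ is a simplex of $K'$.** Such a simplex contains neither $x$ nor $y$, so we may regard it as a subset of $X'$. It has vertices $w,w'$ with

$$d(w,x)>r,\qquad d(w',y)>r.$$

If $\sigma$ lies in one $S_i$, there is nothing to prove. So assume that it meets both.

Let $B\subseteq S$ be the intersection of the closed $r$-balls about the vertices of $\sigma$. This set is convex, contains $\sigma$, and does not contain $y$. Hence the interval $B\cap\Gamma$ lies in $\gamma$ or in $[x,y]$. Every geodesic from $\sigma\cap S_1$ to $\sigma\cap S_2$ meets this interval.

If $B\cap\Gamma\subseteq\gamma$, then (6) shows that $d'=d$ on $\sigma$, and we are done.

Suppose instead that $B\cap\Gamma\subseteq[x,y]$. Let $u,v\in\sigma$, with one in $S_1$ and the other in $S_2$. Then $[u,v]$ meets $[x,y]$, and the triangle inequality at a common point gives

$$
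d(u,x)+d(v,y)\le d(u,v)+d(x,y)\le r+\delta. \tag{8}
$$

We may assume $w\in S_1$. Applying (8) to the pair $(w,v)$ shows that $d(v,y)<\delta\le r$ for every $v\in\sigma\cap S_2$. In particular $w'\notin S_2$, so $w'\in S_1$. Applying (8) to the pair $(v,w')$ now shows that $d(v,x)<\delta$ for every $v\in\sigma\cap S_2$. Any such $v$ contradicts (5). This completes Step 3.

Simplices outside $L'$ contain neither $x_1$ nor $x_2$, so $\pi$ is injective on their vertices. By Steps 2 and 3, $\pi$ induces a homeomorphism $K'/L'\to K/L$. By Step 1, $K'\simeq K$. ∎

**Proposition 4.** *Let $X\subset M$ have $n$ points and suppose that $\mathrm{VR}(X;r)$ is connected. Then $\mathrm{VR}(X;r)\simeq\mathrm{Cl}(G)$ for a connected crossing graph $G$ with at most $2n$ vertices.*

*Proof.* If $X$ lies on a geodesic, its Rips graph satisfies (2) for the order along that geodesic.

Otherwise the convex hull of $X$ is a convex polygon with vertices in $X$. It is a marked disc that induces the original metric on $X$. Apply Lemma 3 until all marked points lie on the boundary. There are then at most $2n$ of them.

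Order them cyclically along the boundary. If $v_1,v_2,v_3,v_4$ are in cyclic order, then $[v_1,v_3]$ and $[v_2,v_4]$ meet, because the space is a disc. The triangle inequality at a common point gives (3), and (3) implies (2) for the Rips graph. ∎

Each component of a Rips complex is the Rips complex of its own vertex set. Hence Proposition 4, Theorem B and (1) prove **Theorem A**.

## 4. Counting the spheres

Let $G$ be a connected crossing graph on $\mathbb Z/n$. Intervals now consist of integers, and adjacency is read modulo $n$.

For an orientation $\omega$, keep the notation $F,P,N,k$ of Section 2 and put

$$\Delta=N-2k.$$

If $\Delta\le1$, the corresponding summand of (4) is contractible. Call $\omega$ *essential* if $\Delta\ge2$. In that case connectedness forces $k\ge1$.

We will list the orientations with $\Delta\ge3$ individually, and count those with $\Delta=2$ by counting walks in a directed graph.

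### 4.1. Recovering an orientation

Call a nonempty set $Q\subseteq P$ *invariant* if $Q+n=Q$ and $F(Q)=Q$.

**Lemma 5.** *An essential orientation is determined by any invariant set $Q$ together with the restriction $F|_Q$.*

*Proof.* Let $u<v<u+n$ be lifts of the ends of an edge, and let $q$ be the least element of $Q$ with $q\ge u$. We claim that $[u,v]$ is chosen if and only if $v\le F(q)$.

If $[u,v]$ is chosen, then $v\le F(u)\le F(q)$. Suppose instead that $[v,u+n]$ is chosen and $v\le F(q)$. Then $F^2(q)\ge F(v)\ge u+n$. Since $F^2(q)\in Q$, it follows that $F^2(q)\ge q+n$. This contradicts $2k<N$. ∎

For $a<b<c\le a+n$, let $\Lambda(a,b,c)$ be the largest element of $(b,c]$ that has a $G$-neighbour in $(a,b]$, if one exists. This partial function depends only on $G$.

**Lemma 6.** *Let $\omega$ be essential. If $a<b<c$ lie in $P$, with $F(b)<c$ and $F(c)\le a+n$, then $\Lambda(a,b,c)=F(b)$.*

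*Proof.* Since $F(b)>b$, there is a chosen arc $[u,F(b)]$ with $u\le b$. Since $F(a)<F(b)$, we have $u>a$. Thus $F(b)$ has a neighbour in $(a,b]$.

Now let $u\in(a,b]$ and $v\in(F(b),c]$. The arc $[u,v]$ is not chosen, since $F(u)\le F(b)<v$. The arc $[v,u+n]$ is not chosen, since $F(v)\le F(c)<u+n$. So $u$ and $v$ are not adjacent. ∎

### 4.2. Orientations with $\Delta\ge3$

**Lemma 7.** *The orientations with $\Delta\ge3$ can be listed in polynomial time. Together they contribute at most $n^3$ spheres to (4).*

*Proof.* Call a triple $a<b<c$ in $P$ *good* if $F(b)<c$ and $F(c)<a+n$. When $\Delta\ge3$, every triple $(p_{s-1},p_s,p_{s+k+1})$ is good. So there are at least $N$ good triples with $0\le a<n$.

Consider the partial map

$$T(a,b,c)=(\Lambda(a,b,c),\,c,\,a+n),$$

which depends only on $G$. By Lemma 6, it sends a good triple to $(F(b),c,a+n)$. This triple is good again, because $F(c)<a+n$ and $F(a+n)<F(b)+n$. Iterating gives

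$$T^3(a,b,c)=(F(a)+n,\ F(b)+n,\ F(c)+n).$$

Thus $3n$ iterations of $T$ recover the invariant set generated by $a$ and the action of $F$ on it. By Lemma 5, a good triple determines $\omega$.

There are at most $n^3$ triples with $0\le a<n$ and $a<b<c<a+n$. By (1), each orientation contributes at most $N$ spheres. This proves the bound.

To list the orientations, run this reconstruction from every such triple, discarding those for which it fails. For each resulting orientation compute $N$ and $k$ directly. Keep those with $\Delta\ge3$ and remove duplicates. ∎

### 4.3. Orientations with $\Delta=2$

For $2\le m\le n/2$, let $e_m$ be the number of orientations with $(N,k)=(2m,m-1)$. These are all the orientations with $\Delta=2$. Each contributes one sphere $S^{m-1}$, since $\mathrm{Cl}(C_{2m}^{m-1})$ is the boundary of a cross-polytope.

Define a directed graph on pairs of integers. Put $(a,a')\to(b,b')$ if $a<b<a'<b'<a+n$ and

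$$
\Lambda(a,b,b')=a',\qquad \Lambda(a',b',b+n)=a+n. \tag{9}
$$

Equivalently, (9) says that:

- no edge joins $(a,b]$ to $(a',b']$;
- $a'$ has a neighbour in $(a,b]$;
- $a$ has a neighbour in $(a',b']$.

An *$m$-frame* is a set $Q\subset\mathbb Z$ whose increasing enumeration $(q_s)_{s\in\mathbb Z}$ satisfies $q_{s+2m}=q_s+n$, and for which the pairs $c_s=(q_s,q_{s+m})$ satisfy $c_{s-1}\to c_s$ for all $s$. Let $f_m$ be the number of $m$-frames.

Normalize the enumeration by $q_0<0\le q_1$. The arrow relation is invariant under $(a,a')\mapsto(a',a+n)$. Hence frames correspond bijectively to walks

$$
(q_0,q_m)=c_0\to c_1\to\cdots\to c_m=(q_m,q_0+n),\qquad q_0<0\le q_1. \tag{10}
$$

All coordinates in such a walk lie in $(-n,n)$. So $f_m$ can be computed in polynomial time from powers of an adjacency matrix with $O(n^2)$ rows. The entries of these powers have $O(n\log n)$ bits.

**Lemma 8.** *Put $g(m,\Delta)=\binom{\Delta}{2}$ for odd $m$ and $g(m,\Delta)=\Delta/2$ for even $m$. Then*

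$$
f_m=e_m+\sum_{\omega:\ \Delta\ge3,\ N=m\Delta} g(m,\Delta).
$$

*Proof.* We show that $m$-frames correspond bijectively to pairs $(\omega,Q)$, where $\omega$ is essential, $N=m\Delta$, and $Q$ is an invariant set with $2m$ elements modulo $n$.

The condition $N=m\Delta$ is equivalent to $k/N=(m-1)/(2m)$. On an invariant set $Q$ with $2m$ elements modulo $n$, the map $F$ shifts indices by a constant, and $F^N(q)=q+kn$. So the condition is also equivalent to

$$F(q_s)=q_{s+m-1}\quad\text{for all }s. \tag{11}$$

Given a pair $(\omega,Q)$, apply Lemma 6 to the triples $(q_{s-1},q_s,q_{s+m})$. It shows that $Q$ is a frame.

Conversely, let $Q$ be a frame and put $V_s=(q_{s-1},q_s]$. No edge joins $V_s$ to $V_{s+m}$. Hence each edge has exactly one arc that lifts to an interval from some $V_s$ to some $V_t$ with $t-s<m$. Choose that arc. For the resulting orientation, $F(q_s)\le q_{s+m-1}$. Equality holds because $q_{s+m-1}$ has a neighbour in $V_s$.

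So $Q$ is invariant and (11) holds, which gives $N=m\Delta$. Since $N\ge2m$, the orientation is essential. It is unique by Lemma 5.

Finally, fix an essential $\omega$ with $N=m\Delta$. The size of each orbit in $P$ modulo $n$ is the reduced denominator of $(m-1)/(2m)$. For odd $m$ there are $\Delta$ orbits of size $m$. For even $m$ there are $\Delta/2$ orbits of size $2m$. In either case there are $g(m,\Delta)$ choices of $Q$, and $g(m,2)=1$. ∎

Lemmas 7 and 8, together with (1) and (4), compute the homotopy type of $\mathrm{Cl}(G)$ in polynomial time.

*Proof of Theorem C(1).* We treat each component separately. It remains to construct the graph of Proposition 4 in polynomial time.

Every disc in that construction is the convex hull of $X$, slit along straight segments between points of $X$. Its geodesics bend only at marked points. Distances between marked points are therefore shortest-path distances in their visibility graph within the slit disc, and this graph is computable by rational arithmetic. Each cut is a single visible segment, so it is found by comparing rational squared lengths. The cuts do not depend on $r$.

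The final distances are sums of square roots, which we need not compare exactly. Choose a rational $r^+>r$ of polynomial bit length such that no Euclidean distance in $X$ lies in $(r,r^+]$. The original complex is the same at all scales in $[r,r^+]$.

There are $O(|X|^2)$ final distances. Approximate each to within a sufficiently small constant multiple of $(r^+-r)/|X|^2$, which requires polynomially many bits. Choose a rational $r'\in[r,r^+]$ outside all the error intervals. The final Rips graph at scale $r'$ is then determined, and it is the required crossing graph. ∎

### 4.4. Betti numbers

**Lemma 9.** *At most $n$ arrows, and at most $2n$ walks of length two, end at any given pair $(b,b')$.*

*Proof.* By (9), a predecessor $(a,a')$ of $(b,b')$ is determined by either one of its coordinates. Since $b-n<a<b$, this gives the first bound.

A walk $(z,z')\to(a,a')\to(b,b')$ is likewise determined by $(z,a)$, where $b-n<z<a<b$. We show that no two such pairs interleave. They then form an outerplanar graph on fewer than $n$ vertices, which has at most $2n$ edges.

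Suppose that a second walk $(\tilde z,\tilde z')\to(\tilde a,\tilde a')\to(b,b')$ has $\tilde z<z<\tilde a<a$. Then

$$\tilde a'=\Lambda(\tilde a,b,b')\ge\Lambda(a,b,b')=a',$$

and the inequality is strict because $\tilde a\ne a$.

The vertex $\tilde a'$ has a neighbour $u\in(\tilde a,b]$. No edge joins $(a,b]$ to $(a',b']$, so $u\le a$. The vertex $z$ has a neighbour $v\in(z',a']$. Now

$$z<u<v<\tilde a'<z+n,$$

so the edges $zv$ and $u\tilde a'$ cross. By (2), either $uv$ or $z\tilde a'$ is an edge. The first would join $(z,a]$ to $(z',a']$, and the second would join $(\tilde z,\tilde a]$ to $(\tilde z',\tilde a']$. Both are excluded by the definition of an arrow. ∎

*Proof of Theorem C(2).* In (10) there are at most $n^2$ choices for $c_m$, and $c_m$ determines $c_0$. Choose $c_{m-1},\dots,c_1$ backwards, two at a time. Lemmas 8 and 9 give

$$e_m\le f_m\le n^2(2n)^{\lceil (m-1)/2\rceil}.$$

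Together with Lemma 7, this yields

$$\beta_j(\mathrm{Cl}(G))\le n^3+n^2(2n)^{\lceil j/2\rceil}.$$

The upper bound follows by applying Proposition 4 to each component and summing.

For the lower bound we use a standard join construction. Let $r=1$ and $l=\lceil j/2\rceil$. For small $\varepsilon>0$, the $2t$ points $(\pm\frac12,i\varepsilon)$, $1\le i\le t$, span two simplices joined by $t$ disjoint edges. This complex is homotopy equivalent to a wedge of $t-1$ circles.

Take $l$ copies, rotated about the origin through the angles $s\pi/(l+1)$, $0\le s<l$. If $\varepsilon$ is small enough, any two points in different copies are adjacent. The Rips complex is then the join of the copies, which is homotopy equivalent to a wedge of $(t-1)^l$ spheres of dimension $2l-1$.

If $j=2l$, also add the two antipodal points of norm $\frac12+\varepsilon$ on the line at angle $l\pi/(l+1)$. This suspends the complex. In both cases we obtain $\beta_j=(t-1)^l$ using at most $2tl+2$ points. ∎

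Taking $t=3$ and letting $l$ grow shows that the total number of spheres can be exponential in $|X|$.
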